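\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\spr}[2]{\left\langle #1 , #2 \right\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The electric quantum walk at every irrational field]{Spectrum and dynamics of the electric quantum walk at every irrational field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
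I determine the spectral type of the two-state quantum walk on the line in a homogeneous electric field, for every irrational field. The spectrum is pure point if an explicit series in the continued fraction denominators converges, and purely singular continuous otherwise. Localization was previously known for a non-explicit set of fields of full measure.

I also find the localization length, the fields for which a given moment of the position stays bounded, and the upper transport exponent.

All of this follows from a closed formula for the propagator, obtained by trading a quadratic phase for a rotation along light rays.
\end{abstract}

\maketitle

\section{Introduction}

The electric quantum walk is the unitary operator
\be\label{eq:defW}
 W = \E^{\I\Phi Q} S C
\ee
on $\ell^2(\Z)\otimes\C^2$. Here the standard basis is $\delta_{x,\pm}$, the position operator is $Q\delta_{x,\pm} = x\delta_{x,\pm}$, the shift is $S\delta_{x,\pm}=\delta_{x\pm1,\pm}$, the coin $C\in U(2)$ acts on the second factor, and $\Phi\in\R$ is the field. This walk was analyzed in \cite{crwagw} and realized with single atoms in \cite{genske}; see also \cite{wojcik}. Its behavior depends sensitively on the arithmetic of $\Phi$. The problem that I address is to decide which behavior occurs for a given field.

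Diagonal and off-diagonal coins are trivial, so assume $0 < |C_{11}| < 1$ and put
\be
 a = |C_{11}|,\qquad L = -\log a,\qquad \omega = \frac{\Phi}{\pi}.
\ee
For rational $\omega$ the walk is periodic in space and spreads ballistically \cite{crwagw}. So let $\omega$ be irrational, let $q_n$ be the denominators of its convergents, and define
\be
 J_n = \frac{q_{n+1}}{q_n}\, a^{q_n},\qquad
 \beta = \limsup_{n\to\infty}\frac{\log q_{n+1}}{q_n}\in[0,\infty].
\ee
Note that the number being expanded is $\Phi/\pi$, and not $\Phi/2\pi$. The main result is

\begin{theorem}\label{thm:spec}
 If $\sum_n J_n^2<\infty$, then $W$ has pure point spectrum. If $\sum_n J_n^2=\infty$, then $W$ has purely singular continuous spectrum.
\end{theorem}

The closest earlier work is by Cedzich and Werner \cite{cw}. They excluded absolutely continuous spectrum for irrational fields, computed the Lyapunov exponent, and proved Anderson localization for almost every field. Their proof follows \cite{bg} and removes a null set of fields that has no arithmetic description. So it does not decide the case of the golden mean, for which localization was seen numerically in \cite{crwagw}. Singular continuous spectrum was known for sufficiently Liouville fields \cite{crwagw}; see \cite{bhj} for a related family of band matrices. The spectrum as a set is the unit circle \cite{yang1}.

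The proof starts from an idea of Kr\"uger \cite{kr}. He observed that for Verblunsky coefficients with quadratic phase, a shift of the index amounts to a rotation of the spectral parameter, up to a diagonal gauge transformation. I use this mechanism along the light rays of the walk instead of along the space axis. After a quadratic phase is removed, passing from one ray to the next rotates the variable of a generating function. The gain is that only one component of the wave crosses a light ray, so the transfer matrices are scalars and can be multiplied out. This is carried out in Section~\ref{sec:cone}.

\medskip

The same formula controls the dynamics. Write $\psi_t = W^t\delta_{0,+}$, and let $X_t$ be the position of the walker, so $\mathbb{P}(X_t=x)=|\psi_t(x)|^2$, where $|\psi_t(x)|$ is the norm in $\C^2$.

\begin{theorem}\label{thm:exp}
 We have
 \be\label{eq:rate}
  \limsup_{|x|\to\infty}\frac{1}{|x|}\log\sup_{t\geq0}|\psi_t(x)| = -\max(L-\beta,0).
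 \ee
 If $0<\gamma<L-\beta$, then there is a constant $c$ such that
 \be\label{eq:udl}
  |\spr{\delta_{x,\sigma}}{W^t\delta_{y,\sigma'}}|\leq c\,\E^{-\gamma|x-y|}
 \ee
 for all $x,y,t\in\Z$ and all signs $\sigma,\sigma'$.
\end{theorem}

Every Diophantine field, the golden mean included, has $\beta=0$. So it is exponentially localized, uniformly in time and in the starting point. For the next result, define the moments $M_p(t)=\sum_x|x|^p|\psi_t(x)|^2$.

\begin{theorem}\label{thm:mom}
 Let $p>0$. Then $\sup_{t\geq 0} M_p(t)<\infty$ if and only if $\sum_n q_n^pJ_n^2<\infty$.
\end{theorem}

A transition at $\beta=L$ is familiar from the almost Mathieu operator \cite{ayz,jl2}, where both spectral types occur on the critical line \cite{ajz}. See \cite{yang2} for its unitary analog, which is a walk with a quasi-periodic coin. Theorems~\ref{thm:spec} and \ref{thm:mom} decide every field on the critical line of the electric walk.

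\begin{remark}
 By choosing the partial quotients inductively, one can arrange $J_n\asymp n^{-1/2}$ or $J_n\asymp n^{-1}$. In both cases $\beta=L$. The first field gives singular continuous spectrum. The second gives pure point spectrum, although every moment is unbounded.
\end{remark}

It remains to describe the motion when the walk is not localized. In \cite{crwagw}, special Liouville fields were constructed for which ever better revivals alternate with ever longer excursions. The following theorem shows that the revivals occur at every irrational field, and gives the size and the shape of the excursions. As usual, $\|y\|$ is the distance from $y\in\R$ to $\Z$.

\begin{theorem}\label{thm:trans}
 Let $p>0$.
 \begin{enumerate}
  \item[(i)] $M_p(2q_n)\to0$ as $n\to\infty$.
  \item[(ii)] Let $n\to\infty$ along a subsequence on which $J_n\to\infty$, and let $t_n$ be integers with $\frac12 t_n\|q_n\omega\|\to\tau\in(0,\infty)$. Then
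  \be
   \frac{X_{t_n}}{\ell_n}\to\sin(\pi\tau)\cos(2\pi\theta),\qquad
   \ell_n=\frac{2a^{q_n}}{\pi\|q_n\omega\|},
  \ee
  in distribution, where $\theta$ is uniform on $[0,1]$.
  \item[(iii)] The upper transport exponent is
  \be\label{eq:kappa}
   \limsup_{t\to\infty}\frac{\log M_p(t)}{p\log t}
   =\begin{cases}0,&\beta\leq L;\\ 1-L/\beta,&\beta>L.\end{cases}
  \ee
 \end{enumerate}
\end{theorem}

Let me say which ingredients are borrowed, besides the idea from \cite{kr}. The gauge of Section~\ref{sec:cone} is a space-time relative of the chiral gauge for Harper's operator \cite{wz,jk}. For $\Phi=0$, closed formulas for the propagator are well known \cite{abnvw}. The scalar problem at which we arrive is a linear kicked rotor, the operator behind the Maryland model. Its treatment through a cohomological equation goes back to \cite{gfp,berry,simon}; see also \cite{jl1}. The use of lacunarity to pass from measurable to square integrable solutions is in the spirit of Herman \cite{herman}, and singularity is deduced from rigidity as in \cite{gll}. What is new is the exact reduction of the electric walk to the rotor, together with the theorems above. The method needs the two-state walk \eqref{eq:defW}, and I make no claim about larger coins or higher dimensions.

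The paper is arranged as follows. Section~\ref{sec:sym} lists the symmetries of $W$, and Section~\ref{sec:cone} derives the formula for the propagator. Theorems~\ref{thm:spec}, \ref{thm:exp}, \ref{thm:mom}, and \ref{thm:trans} are proven in this order in Sections~\ref{sec:spec} to \ref{sec:trans}. Two statements about small divisors are formulated in Section~\ref{sec:spec} and proven in Appendix~\ref{sec:div}, which also recalls the facts about continued fractions that we use.

\section{Symmetries of the electric walk}\label{sec:sym}

We first normalize the coin. Put $b=(1-a^2)^{1/2}$.

\begin{lemma}
 Up to a constant factor of modulus one and conjugation by a diagonal unitary operator, $W$ is the walk with the same field and the coin
 \be\label{eq:coin}
  C_0=\begin{pmatrix}a&-b\\ b&a\end{pmatrix}.
 \ee
\end{lemma}

\begin{proof}
 Let $D(s)=\mathrm{diag}(\E^{\I s},\E^{-\I s})$ and write $C=\E^{\I s_0}D(s_1)C_0D(s_2)$. Then
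 \[
  D(s_2)WD(s_2)^{-1}=\E^{\I s_0}\E^{\I\Phi Q}SD(s_1+s_2)C_0.
 \]
 Now use $SD(s)=\E^{\I sQ}S\E^{-\I sQ}$.
\end{proof}

These operations do not affect our theorems, so from now on $C=C_0$. Define the translation $T\delta_{x,\pm}=\delta_{x+1,\pm}$ and the antiunitary operator
\be
 (\Theta\psi)(x,+)=-\ol{\psi(-x,-)},\qquad (\Theta\psi)(x,-)=\ol{\psi(-x,+)}.
\ee

\begin{lemma}\label{lem:sym}
 We have
 \be
  T^{-1}WT=\E^{\I\Phi}W,\qquad (-1)^QW(-1)^Q=-W,\qquad \Theta W=W\Theta.
 \ee
\end{lemma}

\begin{proof}
 The operator $T$ commutes with $SC$, and $T^{-1}QT=Q+1$. The operator $(-1)^Q$ anticommutes with $S$ and commutes with the other two factors. Finally, $\Theta$ commutes with each of $\E^{\I\Phi Q}$, $S$, and $C_0$.
\end{proof}

The first identity is the form that Kr\"uger's covariance takes for $W$. Denote by $\mu$ the spectral measure of $W$ and $\delta_{0,+}$. Since $\Theta\delta_{0,+}=\delta_{0,-}$, we obtain

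\begin{corollary}\label{cor:mu}
 The spectral measure of $\delta_{x,+}$ is the image of $\mu$ under $\zeta\mapsto\E^{\I\Phi x}\zeta$. That of $\delta_{x,-}$ is the image of $\mu$ under $\zeta\mapsto\E^{\I\Phi x}\ol\zeta$. In particular, $W$ is pure point, or purely singular continuous, if $\mu$ is.
\end{corollary}

\section{The walk in light-cone coordinates}\label{sec:cone}

In this section $\Phi$ may be any real number. We write $e(\theta)=\E^{2\pi\I\theta}$, $\T=\R/\Z$, and $\wh f(m)=\int_\T f(\theta)e(-m\theta)d\theta$. Define
\be
 \varphi(\theta)=-2\sum_{k=1}^\infty\frac{a^k}{k}\sin(2\pi k\theta),\qquad
 v(\theta)=\frac{b}{e(\theta)-a},
\ee
so that
\be\label{eq:ephi}
 \E^{\I\varphi(\theta)}=\frac{1-a\,e(\theta)}{1-a\,e(-\theta)}.
\ee
For $r\geq0$ put
\be
 \varphi_r(\theta)=\sum_{j=1}^r\varphi(\theta+j\omega),\qquad g_r=\E^{\I\varphi_r}.
\ee
The amplitude $\psi_t(x)$ vanishes unless $t=r+l$ and $x=r-l$ for integers $r,l\geq0$, which count the steps to the right and to the left. Everything else in this paper rests on

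\begin{theorem}\label{thm:formula}
 Let $r,l\geq0$, $t=r+l$, and $x=r-l$. Then
 \be\label{eq:formula}
  \begin{pmatrix}\psi_t(x,+)\\ \psi_t(x,-)\end{pmatrix}
  =(-1)^r\,\E^{-\I\Phi(x^2+t)/2}
  \begin{pmatrix}\wh{g_r}(x)\\ \wh{vg_r}(x)\end{pmatrix}.
 \ee
 Furthermore, $\wh{g_r}(m)=0$ for $m>r$.
\end{theorem}

\begin{proof}
 Introduce the quadratic phase
 \[
  \chi(r,l)=r(r+1)-\frac{x^2+t}{2}=rl+\frac{r(r+1)}{2}-\frac{l(l+1)}{2}
 \]
 and write $\psi_t(x,\pm)=\E^{\I\Phi\chi(r,l)}A^\pm(r,l)$. A step to the left from $(r,l)$ ends at the site $r-l-1$ and increases $\chi$ by $r-l-1$. A step to the right ends at $r+1-l$ and increases $\chi$ by $r+1+l$. So with $\eta=\E^{-2\I\Phi}=e(-\omega)$, the equation $\psi_{t+1}=W\psi_t$ becomes
 \be\label{eq:rec}
  \begin{aligned}
   A^+(r+1,l)&=\eta^{\,l}\left(aA^+(r,l)-bA^-(r,l)\right),\\
   A^-(r,l+1)&=bA^+(r,l)+aA^-(r,l).
  \end{aligned}
 \ee
 The boundary values are $A^-(r,0)=0$, $A^+(0,0)=1$, and $A^+(0,l)=0$ for $l\geq1$.

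 For $|z|<1$, let $F^\pm_r(z)=\sum_{l\geq0}A^\pm(r,l)z^l$. The second line of \eqref{eq:rec} says $F_r^-=z(bF_r^++aF_r^-)$, that is
 \be\label{eq:Fminus}
  F_r^-(z)=\frac{bz}{1-az}F_r^+(z).
 \ee
 In the first line, the factor $\eta^l$ rotates the variable $z$. Hence
 \[
  F^+_{r+1}(z)=B(\eta z)F_r^+(\eta z),\qquad
  B(z)=a-\frac{b^2z}{1-az}=\frac{a-z}{1-az}.
 \]
 Since $F_0^+=1$, we find $F_r^+(z)=\prod_{j=1}^rB(\eta^jz)$. Thus $F_r^\pm$ are analytic in $|z|<1/a$, and we may set $z=e(-\theta)$. Then $B(z)=-z\E^{\I\varphi(\theta)}$ by \eqref{eq:ephi}, and the factor in \eqref{eq:Fminus} equals $v(\theta)$. Therefore
 \[
  F_r^+(z)=(-1)^r\E^{-\I\Phi r(r+1)}z^rg_r(\theta),\qquad F_r^-(z)=v(\theta)F_r^+(z).
 \]
 Both claims follow by comparing coefficients, since $z^{l-r}=e(x\theta)$.
\end{proof}

The index $r=(t+x)/2$ in \eqref{eq:formula} varies with $x$. Still, each value of the distribution function of $X_t$ involves only one $g_r$.

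\begin{corollary}\label{cor:dist}
 With $r,l,t,x$ as above, we have
 \be
  \mathbb{P}(X_t\geq x)=\sum_{m\geq x}|\wh{g_r}(m)|^2.
 \ee
\end{corollary}

\begin{proof}
 Fix $r$. Let $P(l)$ be the sum of $|A^+(r',l')|^2+|A^-(r',l')|^2$ over $r'\geq r$ and $l'\geq0$ with $r'+l'=r+l$. Then $P(l)=\mathbb{P}(X_t\geq x)$ and $P(0)=|A^+(r,0)|^2$. For $l\geq1$, the recursion \eqref{eq:rec} maps the amplitudes counted in $P(l-1)$ isometrically to those counted in $P(l)$, apart from $A^+(r,l)$ and the vanishing amplitude $A^-(r+l,0)$. Hence
 \[
  P(l)=\sum_{l'=0}^l|A^+(r,l')|^2=\sum_{m=x}^{r}|\wh{g_r}(m)|^2.\qedhere
 \]
\end{proof}

Next, define the linear kicked rotor on $L^2(\T)$ by
\be
 (Uf)(\theta)=\E^{\I\varphi(\theta+\omega)}f(\theta+\omega).
\ee
It is unitary and satisfies $U^rf=g_r\cdot f(\cdot+r\omega)$. Let $\nu$ be the spectral measure of $U$ and the constant function $1$.

\begin{corollary}\label{cor:nu}
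 The measure $\nu$ is the image of $\mu$ under $\zeta\mapsto-\E^{\I\Phi}\zeta^2$.
\end{corollary}

\begin{proof}
 By \eqref{eq:formula} with $x=0$, we have for $r\geq0$ that
 \[
  \int(-\E^{\I\Phi}\zeta^2)^rd\mu(\zeta)=(-\E^{\I\Phi})^r\psi_{2r}(0,+)=\wh{g_r}(0)=\spr{1}{U^r1}.
 \]
 These moments determine a positive measure on the circle.
\end{proof}

\section{The linear rotor and the proof of Theorem~\ref{thm:spec}}\label{sec:spec}

We return to irrational $\omega$. Consider the formal series
\be
 u(\theta)=\sum_{k=1}^\infty u_k\cos\left(2\pi k\left(\theta+\frac\omega2\right)\right),\qquad
 u_k=\frac{a^k}{k\sin(\pi k\omega)}.
\ee
Write $\Delta_yf=f(\cdot+y)-f$. Applied term by term, this gives
\be\label{eq:delta}
 \Delta_yu(\theta)=-2\sum_{k=1}^\infty u_k\sin(\pi ky)\sin\left(2\pi k\left(\theta+\frac{\omega+y}{2}\right)\right).
\ee
For $y=r\omega$ with $r\in\Z$ this series converges absolutely, whether or not $u$ does. We have $\Delta_\omega u=\varphi(\cdot+\omega)$, and so by telescoping
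\be\label{eq:cob}
 \varphi_r=\Delta_{r\omega}u.
\ee
Define the set of resonant frequencies
\be
 K=\left\{k\geq1:\ \|k\omega\|<\frac{1}{2k}\right\}.
\ee
We split $u=u^0+u^1$, where $u^1$ contains the terms with $k\in K$. For $k\notin K$ we have $|u_k|\leq a^k$, so $u^0$ is a real analytic function. The next two statements are proven in Appendix~\ref{sec:div}.

\begin{lemma}\label{lem:series}
 Let $p\geq0$. Then $\sum_kk^pu_k^2<\infty$ if and only if $\sum_nq_n^pJ_n^2<\infty$. If this holds for some $p>0$, then also $\sum_k|u_k|<\infty$.
\end{lemma}

\begin{proposition}\label{prop:lac}
 There is $\eps_0\in(0,1)$ such that for every $y\in\R$ with $\|\Delta_yu^1\|_{L^2}\leq\eps_0$,
 \be
  \left|\int_\T\E^{\I\Delta_yu^1}d\theta\right|\leq1-\frac14\|\Delta_yu^1\|_{L^2}^2.
 \ee
\end{proposition}

We will also need a norm of $\varphi_r$. For $0\leq\gamma<L$ and $r\in\Z$, define
\be\label{eq:rho}
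 \rho_\gamma(r)=2\sum_{k=1}^\infty\frac{(a\E^\gamma)^k}{k}\left|\frac{\sin(\pi kr\omega)}{\sin(\pi k\omega)}\right|.
\ee
For $r\geq0$ this equals $\sum_m\E^{\gamma|m|}|\wh{\varphi_r}(m)|$.

\begin{lemma}\label{lem:rho}
 The function $\rho_\gamma$ is subadditive. Moreover, $\rho_\gamma(r)=o(|r|)$ as $|r|\to\infty$, and $\rho_\gamma(q_n)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
 Subadditivity is inherited from $|\sin|$. The quotient of sines in \eqref{eq:rho} is at most $|r|$, and for fixed $k$ it is bounded in $r$. So the second claim follows by dominated convergence.

 For $r=q_n$ the quotient is at most $k$. This is clear if $k\geq q_n$. If $k<q_n$, it follows from $|\sin(\pi kq_n\omega)|\leq k|\sin(\pi q_n\omega)|$ and $\|q_n\omega\|\leq\|k\omega\|$. For fixed $k$ the quotient tends to $0$, so dominated convergence applies again.
\end{proof}

\begin{lemma}\label{lem:rN}
 Assume $\sum_nJ_n^2=\infty$. Then there are integers $r_N\geq0$ such that $\|r_N\omega\|\to0$ and
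 \be
  \limsup_{N\to\infty}|\wh{g_{r_N}}(0)|\leq1-\frac{\eps_0^2}{4}.
 \ee
\end{lemma}

\begin{proof}
 For $r\in\Z$ let
 \[
  \sigma(r)=\|\Delta_{r\omega}u^1\|_{L^2}=\Big(2\sum_{k\in K}u_k^2\sin^2(\pi kr\omega)\Big)^{1/2}.
 \]
 We have $|\sigma(r+r')-\sigma(r)|\leq\sigma(r')$ and $\sigma(q_n)\leq\rho_0(q_n)\to0$. By Lemma~\ref{lem:series}, $\sum_{k\in K}u_k^2=\infty$. The Ces\`aro mean of $\sin^2(\pi kr\omega)$ over $r\geq0$ is $\frac12$, so $\sigma$ is unbounded by Fatou's lemma.

 Given $N\geq1$, pick $r\geq0$ with $\sigma(r)>\eps_0+\max_{0\leq r'<q_N}\sigma(r')$. Repeated division with remainder gives a finite expansion
 \[
  r=r'+\sum_{n\geq N}b_nq_n,\qquad 0\leq r'<q_N,\quad 0\leq b_n\leq\frac{q_{n+1}}{q_n},
 \]
 with integers $b_n$. Then $\sigma(r-r')>\eps_0$. Build up $r-r'$ from $0$ by adding the summands $q_n$ one at a time. Let $r_N$ be the partial sum just before $\sigma$ exceeds $\eps_0$ for the first time. Then
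 \[
  \eps_0-\sup_{n\geq N}\sigma(q_n)\leq\sigma(r_N)\leq\eps_0,\qquad
  \|r_N\omega\|\leq\sum_{n\geq N}\frac{b_n}{q_{n+1}}\leq\sum_{n\geq N}\frac1{q_n}.
 \]
 So $\sigma(r_N)\to\eps_0$ and $\|r_N\omega\|\to0$. The latter implies $\Delta_{r_N\omega}u^0\to0$ uniformly. Now apply \eqref{eq:cob} and Proposition~\ref{prop:lac}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
 The map in Corollary~\ref{cor:nu} is a smooth two-fold covering of the circle. Together with Corollary~\ref{cor:mu}, this shows that it suffices to determine the type of $\nu$.

 Assume $\sum_nJ_n^2<\infty$. By Lemma~\ref{lem:series}, $u$ is a real function in $L^2(\T)$. With $h=\E^{\I u}$, equation \eqref{eq:cob} gives $g_r=h(\cdot+r\omega)\ol h$, so
 \be\label{eq:gh}
  \wh{g_r}(x)=\sum_{m\in\Z}\wh h(m)\,\ol{\wh h(m-x)}\,e(mr\omega).
 \ee
 Taking $x=0$, we see that $\nu$ consists of the masses $|\wh h(m)|^2$ at the points $e(m\omega)$.

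 Now assume $\sum_nJ_n^2=\infty$. If $\nu$ had an atom, there would be $f\neq0$ and $|\lambda|=1$ with $Uf=\lambda f$. Then $|f|$ is invariant under the irrational rotation, so we may take $|f|=1$. From $g_r\cdot f(\cdot+r\omega)=\lambda^rf$, we get
 \[
  |\wh{g_r}(0)|=|\spr{f(\cdot+r\omega)}{f}|\to1\quad\text{as }\|r\omega\|\to0.
 \]
 This contradicts Lemma~\ref{lem:rN}, so $\nu$ is continuous.

 By Lemma~\ref{lem:rho}, $\int\zeta^{q_n}d\nu=\wh{g_{q_n}}(0)\to1$. Hence $\zeta^{q_n}\to1$ in $L^2(\nu)$, and $\int\zeta^{q_n}d\nu_{\mathrm{ac}}$ tends to the total mass of $\nu_{\mathrm{ac}}$. This mass is zero by the Riemann--Lebesgue lemma.
\end{proof}

\begin{remark}
 In the pure point case, the proof and Lemma~\ref{lem:sym} show that the eigenvalues for the coin \eqref{eq:coin} are exactly $\pm\I\E^{\I\Phi(m-1/2)}$, $m\in\Z$. With $f=\E^{-\I u}$, an eigenvector for $\I\E^{-\I\Phi/2}$ is
 \be
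  \Psi(x)=\I^x\E^{-\I\Phi x^2/2}\begin{pmatrix}\wh f(x)\\ \wh{vf}(x)\end{pmatrix}.
 \ee
 To check this, use $b+av=e(\theta)v$, $a-bv=-e(-\theta)\E^{\I\varphi}$, and $\E^{\I\varphi}f=f(\cdot-\omega)$.
\end{remark}

\section{Exponential bounds and the proof of Theorem~\ref{thm:exp}}\label{sec:exp}

The following estimate will be used here and in Section~\ref{sec:trans}.

\begin{lemma}\label{lem:bound}
 For $0<\gamma<L$ there is $c_\gamma$ such that for $r,l\geq0$, $t=r+l$, and $x=r-l$,
 \be
  |\psi_t(x)|\leq c_\gamma\exp\left(\rho_\gamma(r)-\gamma|x|\right).
 \ee
\end{lemma}

\begin{proof}
 The norm $\sum_m\E^{\gamma|m|}|\wh f(m)|$ is submultiplicative, so $g_r$ has norm at most $\E^{\rho_\gamma(r)}$. The function $v=b\sum_{m\geq1}a^{m-1}e(-m\theta)$ has finite norm. Now use \eqref{eq:formula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
 By \eqref{eq:beta}, we have
 \be\label{eq:growth}
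  \limsup_{k\to\infty}\frac1k\log|u_k|=\beta-L.
 \ee
 If $0<\gamma<L-\beta$, then $\rho_\gamma(r)\leq2\sum_k\E^{\gamma k}|u_k|<\infty$ for all $r$. By Lemma~\ref{lem:bound},
 \be\label{eq:decay}
  \sup_{t\geq0}|\psi_t(x)|\leq c\,\E^{-\gamma|x|}.
 \ee
 This gives \eqref{eq:udl} for $t\geq0$ by Lemma~\ref{lem:sym}, and for $t<0$ by taking adjoints. It also gives the inequality $\leq$ in \eqref{eq:rate}, which is trivial for $\beta\geq L$.

 For the other inequality, assume \eqref{eq:decay} for some $\gamma>0$. We have to show $\gamma\leq L-\beta$. By Theorem~\ref{thm:formula}, $|\wh{g_r}(m)|\leq c\,\E^{-\gamma|m|}$ for all $r\geq0$ and $m\in\Z$. Since $|\wh{g_1}(-m)|=b^2a^m$ for $m\geq0$, we have $\gamma\leq L$.

 Let $0<\gamma'<\gamma$. On the two lines $\operatorname{Im}\theta=\pm\gamma'/2\pi$, the functions $|g_r|=\E^{-\operatorname{Im}\varphi_r}$ are bounded uniformly in $r$. As $\operatorname{Im}\varphi_r$ changes sign under complex conjugation of $\theta$, also $|\operatorname{Im}\varphi_r|$ is uniformly bounded there. By \eqref{eq:delta}, the $k$-th Fourier coefficient of $\operatorname{Im}\varphi_r$ on either line has modulus
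 \[
  |u_k\sin(\pi kr\omega)|\sinh(k\gamma').
 \]
 Taking the supremum over $r$, we find that $|u_k|\sinh(k\gamma')$ is bounded in $k$. Hence $\gamma'\leq L-\beta$ by \eqref{eq:growth}.
\end{proof}

\section{Proof of Theorem~\ref{thm:mom}}\label{sec:mom}

Let $s=p/2$. By Lemma~\ref{lem:series}, we must show that $M_p$ is bounded if and only if $u$ belongs to the Sobolev space $H^s(\T)$. The two directions are the next two lemmas.

\begin{lemma}
 If $u\in H^s$, then $\sum_x|x|^p\sup_{t\geq0}|\psi_t(x)|^2<\infty$.
\end{lemma}

\begin{proof}
 Let $\mathcal A$ be the space of $f\in H^s$ with $\wh f\in\ell^1$. By Young's inequality and $|m+m'|^s\leq2^s(|m|^s+|m'|^s)$, it is a Banach algebra in a suitable norm. By Lemma~\ref{lem:series}, it contains
 \[
  w(\theta)=2\sum_{k\geq1}|u_k|\cos(2\pi k\theta).
 \]
 We have $|\wh{\varphi_r}(m)|\leq\wh w(m)$ for all $r$ and $m$. Expanding the exponential gives $|\wh{g_r}(m)|\leq\wh{\E^w}(m)$. The function $v$ lies in $\mathcal A$ and has nonnegative Fourier coefficients. So by \eqref{eq:formula}, $|\psi_t(x)|$ is at most the $x$-th Fourier coefficient of $(1+v)\E^w\in\mathcal A$.
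\end{proof}

\begin{lemma}
 If $\sup_{t\geq0}M_p(t)<\infty$, then $u\in H^s$.
\end{lemma}

\begin{proof}
 If $W$ had continuous spectrum, the Ces\`aro means of $|\psi_t(x)|^2$ would tend to zero for each $x$ by Wiener's theorem, and $M_p$ would be unbounded. So $\sum_nJ_n^2<\infty$ by Theorem~\ref{thm:spec}. Thus $u\in L^2$, and \eqref{eq:gh} holds with $h=\E^{\I u}$.

 The series \eqref{eq:gh} converges absolutely, and the frequencies $m\omega$ are distinct modulo one. Hence, for each $x$,
 \[
  \lim_{N\to\infty}\frac1N\sum_{t=0}^{N-1}|\psi_t(x,+)|^2=\frac12\sum_m|\wh h(m)|^2|\wh h(m-x)|^2.
 \]
 The factor $\frac12$ appears because only $t\equiv x \pmod 2$ contribute. Multiply by $|x|^p$, sum over $x$, and use Fatou's lemma. Keeping a single $m$ with $\wh h(m)\neq0$, we obtain $h\in H^s$. Then also $h^1=\E^{\I u^1}=h\E^{-\I u^0}$ lies in $H^s$.

 For small $|y|$ we have $\|\Delta_yu^1\|_{L^2}\leq\eps_0$, so Proposition~\ref{prop:lac} gives
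 \[
  \frac14\|\Delta_yu^1\|_{L^2}^2\leq1-\operatorname{Re}\int_\T h^1(\theta+y)\ol{h^1(\theta)}\,d\theta=\frac12\|\Delta_yh^1\|_{L^2}^2.
 \]
 For $0<s'<1$, a function $f\in L^2$ lies in $H^{s'}$ exactly when $|y|^{-1-2s'}\|\Delta_yf\|_{L^2}^2$ is integrable near $y=0$. So $u\in H^{s'}$ whenever $s'\leq s$ and $s'<1$. This settles the case $s<1$.

 If $s\geq1$, then $u\in H^{3/4}$ is continuous. So locally $u=-\I\log h$ for a smooth branch of the logarithm. Since $H^s$ is stable under composition with smooth functions for $s>\frac12$, we get $u\in H^s$.
\end{proof}

\section{Revivals and excursions: Proof of Theorem~\ref{thm:trans}}\label{sec:trans}

\begin{proof}[Proof of (i)]
 Fix $0<\gamma<L$ and let $t=2q_n$. For even $x$ with $|x|\leq t$, we have $r=q_n+x/2$. By Lemma~\ref{lem:rho},
 \[
  \rho_\gamma(r)\leq\rho_\gamma(q_n)+\rho_\gamma(x/2)\leq c+\frac\gamma2|x|
 \]
 with $c$ independent of $n$ and $x$. So $|\psi_{2q_n}(x)|\leq c'\E^{-\gamma|x|/2}$ by Lemma~\ref{lem:bound}. Also $|\psi_{2q_n}(0,+)|=|\wh{g_{q_n}}(0)|\to1$, which forces $\psi_{2q_n}(x)\to0$ for $x\neq0$. Dominated convergence finishes the proof.
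\end{proof}

\begin{proof}[Proof of (ii)]
 All limits are taken along the given subsequence. Note that $\ell_n\asymp q_nJ_n$, so $q_n=o(\ell_n)$, and that $\ell_n\|q_n\omega\|\to0$. Put $Z=\sin(\pi\tau)\cos(2\pi\theta)$.

 Let $r_n$ be any integers with $r_n\|q_n\omega\|\to\tau$, and let $N_n$ be a random variable with $\mathbb{P}(N_n=m)=|\wh{g_{r_n}}(m)|^2$. We first show that $N_n/\ell_n\to Z$ in distribution. Separating the term $k=q_n$ in \eqref{eq:delta}, we write
 \[
  \varphi_{r_n}(\theta)=A_n\sin(2\pi q_n(\theta+\theta_n))+R_n(\theta),\qquad
  A_n=2|u_{q_n}\sin(\pi q_nr_n\omega)|,
 \]
 for a suitable $\theta_n$. Then $q_nA_n/\ell_n\to|\sin(\pi\tau)|$.

 Since $q_{n+1}/q_n\geq J_n\to\infty$, we have for large $n$ and $1\leq k<2q_n$, $k\neq q_n$, that
 \[
  \|k\omega\|\geq\|q_{n-1}\omega\|-\|q_n\omega\|\geq\frac{1}{4q_n}.
 \]
 For $k\geq2q_n$ we bound the quotient of sines by $r_n$. This gives
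 \[
  \|R_n'\|_{L^\infty}=O\left(q_n+r_na^{2q_n}\right)=o(\ell_n).
 \]
 Fix $\xi\in\R$ and let $y=\xi/(2\pi\ell_n)$. As $q_ny\to0$, we have uniformly in $\theta$
 \[
  \Delta_y\varphi_{r_n}(\theta)=\xi\,|\sin(\pi\tau)|\cos(2\pi q_n(\theta+\theta_n))+o(1).
 \]
 By Parseval's identity, the characteristic function of $N_n/\ell_n$ at $\xi$ is $\int_\T\exp(\I\Delta_y\varphi_{r_n})d\theta$. So it converges to that of $Z$.

 Now let $\lambda$ be a continuity point of the distribution function of $Z$. Let $x_n$ be the least integer with $x_n\geq\lambda\ell_n$ and $x_n\equiv t_n\pmod2$. Then $|x_n|\leq t_n$ for large $n$, and $r_n=(t_n+x_n)/2$ satisfies $r_n\|q_n\omega\|\to\tau$. By Corollary~\ref{cor:dist},
 \[
  \mathbb{P}(X_{t_n}\geq\lambda\ell_n)=\mathbb{P}(N_n\geq x_n)\to\mathbb{P}(Z\geq\lambda).\qedhere
 \]
\end{proof}

\begin{proof}[Proof of (iii)]
 Denote the right side of \eqref{eq:kappa} by $\kappa$. We start with the upper bound, which is trivial for $\kappa=1$ because $|X_t|\leq t$. Otherwise let $\kappa<\kappa'<1$. Then $(1-\kappa')\beta<L-\gamma$ for some $\gamma>0$. For $r\geq0$ we have
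 \[
  \left|\frac{\sin(\pi kr\omega)}{\sin(\pi k\omega)}\right|\leq\min\left(r,\frac1{\|k\omega\|}\right)\leq\frac{r^{\kappa'}}{\|k\omega\|^{1-\kappa'}},
 \]
 so $\rho_\gamma(r)\leq c\,r^{\kappa'}$ by \eqref{eq:beta}. Since $r\leq t$, Lemma~\ref{lem:bound} gives $|\psi_t(x)|\leq c_\gamma\E^{-\gamma|x|/2}$ for $|x|\geq2c\,t^{\kappa'}/\gamma$. Hence $M_p(t)=O(t^{p\kappa'})$.

 For $\beta\leq L$, the lower bound holds because $M_p(t)\geq1$ for odd $t$. For $\beta>L$, take a subsequence on which $q_n^{-1}\log q_{n+1}\to\beta$. Then $J_n\to\infty$, and (ii) applies to $t_n=\lfloor\|q_n\omega\|^{-1}\rfloor$ with $\tau=\frac12$. Thus $M_p(t_n)\geq c\,\ell_n^p$ for some $c>0$ and large $n$, while
 \[
  \frac{\log\ell_n}{\log t_n}=\frac{\log q_{n+1}-Lq_n+O(1)}{\log q_{n+1}+O(1)}\to1-\frac L\beta.\qedhere
 \]
\end{proof}

\appendix

\section{Small divisors}\label{sec:div}

We use the following standard facts, see \cite{khinchin}. For $n\geq1$,
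\be\label{eq:cf}
 \frac1{2q_{n+1}}<\|q_n\omega\|<\frac1{q_{n+1}},\qquad q_{n+1}\geq2q_{n-1},
\ee
and $\|k\omega\|\geq\|q_n\omega\|$ for $1\leq k<q_{n+1}$. These imply
\be\label{eq:beta}
 \beta=\limsup_{k\to\infty}\frac1k\log\frac1{\|k\omega\|}.
\ee
By Legendre's theorem, a reduced fraction $j/d$ with $|\omega-j/d|<1/(2d^2)$ is a convergent of $\omega$. Let $K_0$ be the set of denominators $q_n$ that belong to $K$.

\begin{lemma}\label{lem:dom}
 Every $k\in K$ can be written as $k=md$ with $d\in K_0$, $m\geq1$, and
 \be
  |u_k|\leq\frac{\pi}{2m^2}\,a^{(m-1)d}\,|u_d|.
 \ee
\end{lemma}

\begin{proof}
 Let $j'$ be the integer closest to $k\omega$, and write $j'/k=j/d$ in lowest terms, with $k=md$. Then $m|d\omega-j|=\|k\omega\|<1/(2k)$. So $d\in K$ and $\|k\omega\|=m\|d\omega\|$, and $d\in K_0$ by Legendre's theorem. It remains to use $|\sin(\pi k\omega)|\geq2\|k\omega\|$ and $|\sin(\pi d\omega)|\leq\pi\|d\omega\|$.
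\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:series}]
 By \eqref{eq:cf}, we have $|u_{q_n}|\asymp J_n$, which gives one implication. For the other, recall that $|u_k|\leq a^k$ outside $K$, and note that by Lemma~\ref{lem:dom}
 \[
  \sum_{k\in K}k^pu_k^2\leq\frac{\pi^2}{4}\sum_{m\geq1}m^pa^{2(m-1)}\sum_{d\in K_0}d^pu_d^2.
 \]
 In the same way, $\sum_{k\in K}|u_k|\leq c\sum_{d\in K_0}|u_d|$. If the series converge for some $p>0$, then $|u_{q_n}|=O(q_n^{-p/2})$. This is summable, because $q_n$ grows at least geometrically.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lac}]
 Let $F=\Delta_yu^1$ and $c_k=|u_k\sin(\pi ky)|$, so that $\|F\|_{L^2}^2=2\sum_{k\in K}c_k^2$. Split $F=F_0+F_1$, where $F_0$ contains the terms with $k\in K_0$.

 By \eqref{eq:cf}, $K_0$ is the union of two sequences in which consecutive terms have ratio at least $2$. For a trigonometric series with such frequencies, the $L^4$ norm is at most an absolute constant times the $L^2$ norm, see Section~V.8 in \cite{zygmund}. So $\|F_0\|_{L^4}\leq c\|F\|_{L^2}$.

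 If $k\in K\setminus K_0$, then $m\geq2$ in Lemma~\ref{lem:dom}. Since $|\sin(\pi mdy)|\leq m|\sin(\pi dy)|$, we get
 \[
  c_k\leq\frac\pi2a^{(m-1)d}c_d\leq\frac\pi2a^{(m-1)d}\|F\|_{L^2}.
 \]
 The sum of $a^{(m-1)d}$ over $m\geq2$ and $d\geq1$ is finite, so $\|F_1\|_{L^\infty}\leq c'\|F\|_{L^2}$.

 Altogether, $\|F\|_{L^3}\leq c''\|F\|_{L^2}$ with $c''$ depending only on $a$. The function $F$ is real and has mean zero. So for $\|F\|_{L^2}\leq1$, Taylor's formula gives
 \[
  \left|\int_\T\E^{\I F}d\theta\right|\leq1-\frac12\|F\|_{L^2}^2+\frac{(c'')^3}{6}\|F\|_{L^2}^3.
 \]
 Any $\eps_0\in(0,1)$ with $(c'')^3\eps_0\leq\frac32$ therefore works.
\end{proof}

\end{document}
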